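# Besov spaces on open sets for form-bounded potentials: the sharp range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwabuchi, Matsuyama and Taniguchi constructed Besov spaces for the Dirichlet operator $-\Delta+V$ on an arbitrary open set. They assume that $V_-$ is in the Kato class and, for homogeneous spaces, has small Kato norm. We extend their theorem to every $V_-$ with form bound $a<1$. For $n\ge3$ the range of exponents is
$$0<p<\frac{2n}{(n-2)(1-\sqrt{1-a})},$$
and this range is sharp. It includes exponents, such as $p=1$, for which the Littlewood–Paley operators can be unbounded on $L^p$. If the Kato norm of $V_-$ is also finite, however large, all $0<p\le\infty$ are allowed.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$ be any nonempty open set. Functions on $\Omega$ are extended by zero. Let $V=V_+-V_-\in L^1_{\rm loc}(\Omega)$ be real, and put
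$$\mathfrak q_+(u)=\|\nabla u\|_2^2+\int V_+|u|^2,\qquad \mathcal Q=\{u\in H_0^1(\Omega):\mathfrak q_+(u)<\infty\}.$$
Our hypothesis is that, for some $0<a<1$ and $b\ge0$,
$$\int V_-|u|^2\le a\,\mathfrak q_+(u)+b\|u\|_2^2\qquad(u\in\mathcal Q).\tag{F}$$
Let $A=-\Delta+V$ be the self-adjoint operator with form domain $\mathcal Q$, and let $L=A+b$. In the form sense,
$$L\ge(1-a)\,\mathfrak q_+.\tag{1}$$

A *partition* is a smooth $\phi\ge0$ supported in $[1/2,2]$ with $\sum_{j\in\mathbb Z}\phi(2^{-j}\lambda)=1$ for $\lambda>0$. We treat two cases together.

* **Homogeneous:** $b=0$, $\mathbb J=\mathbb Z$, $\tau=\infty$, and $P_j=\phi(2^{-j}\sqrt A)$.
* **Inhomogeneous:** $\mathbb J=\{0,1,\dots\}$ and $\tau=1$. For $j\geq1$, $P_j$ is as above (zero on the negative spectrum), and $P_0=1-\sum_{j\ge1}P_j$. Thus $P_0=\psi(A)$ with $\psi\in C_c^\infty(\mathbb R)$.

In both cases $\sum_jP_j=1$ strongly on $L^2$, since (1) gives $\ker A=0$ when $b=0$. The test space is
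$$\mathcal D=\Big\{f\in L^2:\ N_M(f):=\sup_{j\in\mathbb J}2^{M|j|}\|P_jf\|_1<\infty\text{ for all }M\in\mathbb N\Big\}.$$
Let $\mathcal D'$ be its antidual. For $f\in\mathcal D'$, each $P_jf$ is a function (see §3), and we set
$$B^s_{p,q}=B^s_{p,q}(A)=\Big\{f\in\mathcal D':\ \|f\|_{B^s_{p,q}}:=\big\|(2^{js}\|P_jf\|_p)_{j\in\mathbb J}\big\|_{\ell^q}<\infty\Big\}.$$

For $n\ge3$ put
$$\theta=\frac{1-\sqrt{1-a}}2,\qquad p_*=\frac n{(n-2)\theta},\qquad \kappa_n=\frac{4\pi^{n/2}}{\Gamma(n/2-1)},$$
$$\|V_-\|_K=\sup_{x\in\Omega}\int_{|x-y|<\tau}\frac{V_-(y)}{|x-y|^{n-2}}\,dy.$$

### Previous results

The main theorem of Iwabuchi, Matsuyama and Taniguchi [IMT, Theorem 2.5] says that for $1\le p,q\le\infty$, $B^s_{p,q}$ is a Banach space independent of $\phi$, with $\mathcal D\hookrightarrow B^s_{p,q}\hookrightarrow\mathcal D'$. They assume that $V_-$ is in the Kato class. In the homogeneous case they also assume $\|V_-\|_K<\kappa_n/4$ if $n\ge3$, and $V_-=0$ if $n\le2$. Their proof rests on $\sup_j\|P_j\|_{1\to1}<\infty$, and for this reason they exclude potentials like $-c|x|^{-2}$.

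Under Gaussian heat kernel bounds on doubling spaces, the full range $0<p,q\le\infty$ is treated in [KP], [GKKP] and, with fewer assumptions, by Bui, Bui and Duong [BBD].

Under form bounds, the semigroup acts on $L^p$ for $p_*'<p<p_*$ [LSV, AO]. Multiplier theorems such as those of [BDN], or the abstract theory of [KW], then give Besov spaces in that interval. Outside such intervals one can change the definition by using local $L^2$ averages, as in [AA]. For the particular potential $c|x|^{-2}$ on $\mathbb R^n$, which has explicit weighted heat kernel bounds, see [KMVZZ] and [B]. We claim no novelty for that one operator.

### New results

Computing operator norms on $L^2\cap L^p$, define
$$I=(0,2]\cup\Big\{p\in(2,\infty]:\ \sup_{0<t\le\tau}\|e^{-tA}\|_{p\to p}<\infty\Big\}.$$
Here and below, $0<t\le\infty$ means all $t>0$. No condition is imposed for $p\le2$.

**Theorem 1.** *Assume (F). Then $\mathcal D$ is a Fréchet space independent of $\phi$. Let $s\in\mathbb R$ and $0<q\le\infty$.*

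*(a) For every $p\in I$, $B^s_{p,q}$ is a quasi-Banach space (Banach if $p,q\ge1$), independent of $\phi$ up to equivalence of quasi-norms. Moreover $B^s_{p,q}\hookrightarrow\mathcal D'$, and $\mathcal D\hookrightarrow B^s_{p,q}$ if $p\ge1$.*

*(b) If $0<p\le r$ and $r\in I$, then $B^{s+n/p-n/r}_{p,q}\hookrightarrow B^s_{r,q}$.*

*(c) Conversely, if this embedding holds with $p=2<r$ for one choice of $s,q,\phi$, then $r\in I$.*

**Theorem 2.** *Assume (F).*

*(a) $I=(0,\infty]$ if $n=1$; $I\supset(0,\infty)$ if $n=2$; and $I\supset(0,p_*)$ if $n\ge3$.*

*(b) If $n\ge3$ and $\|V_-\|_K<\infty$, then $I=(0,\infty]$. The converse holds when $\Omega=\mathbb R^n$ and $V\le0$.*

The hypotheses of [IMT] imply (F) and $I=(0,\infty]$, by their Lemmas A.3, A.4 and B.2. Their spaces then coincide with ours (§3), so Theorem 1 contains their theorem. By their Lemma B.2, in the homogeneous case $\|V_-\|_K<\kappa_n$ implies (F). So $\kappa_n/4$ can in particular be replaced by $\kappa_n$. Both $p_*$ and $\kappa_n$ are optimal, and both endpoints fail.

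**Theorem 3.** *Let $n\ge3$, $0<a<1$, $s\in\mathbb R$ and $0<q\le\infty$.*

*(a) Let $\Omega$ be the unit ball and $V=-\frac a4(n-2)^2|x|^{-2}$, so that (F) holds with $b=0$. For every $p\in[p_*,\infty]$, the set $B^s_{p,q}$, homogeneous or not, depends on $\phi$. For a suitable $\phi$, some $P_j$ is unbounded on $L^p$ for all $1\le p\le p_*'$.*

*(b) There are $\Omega$ and a bounded $V\le0$ satisfying (F) with $b=0$ such that, for every $p\in[p_*,\infty]$, two partitions give inequivalent homogeneous quasi-norms on finite sums of eigenfunctions.*

*(c) The same inequivalence occurs at $p=\infty$ for some $\Omega$ and bounded $V\le0$ with $\|V_-\|_K=\kappa_n$, $A\ge0$ and $\ker A=0$.*

We also compare $A$ with the Dirichlet Laplacian $A_0$.

**Theorem 4.** *Let $n\ge3$. Assume (F) and $\int|V||u|^2\le C(\|\nabla u\|_2^2+b\|u\|_2^2)$ on $H^1_0(\Omega)$. Put*
$$\beta(x)=\min\{2-2\theta,\ 2x,\ nx-n/p_*\}.$$
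*If $p\in I$, $0<q\le\infty$ and $-\beta(1-1/p)<s<\beta(1/p)$, then*
$$\|f\|_{B^s_{p,q}(A)}\approx\|f\|_{B^s_{p,q}(A_0)}\qquad(f\in L^2).$$
*If $V\in L^{n/2,\infty}$, one may instead take $\beta(x)=\min\{2,\ nx-n/p_+\}$, where $p_+=\sup I$.*

For $p_+=\infty$ and $p\geq1$, the last range is that of [IMT, Proposition 3.5].

The main new point is that Theorem 1 holds, with the original $L^p$-based definition, below the interval in which the functional calculus is bounded. The mechanism is Proposition 7.

The semigroup range in Theorem 2(a) is known [LSV, AO]. Bounds of the type in Theorem 2(b) go back to [LS] and [FNV]. We prove both in the form needed here, for arbitrary $\Omega$ and $V_+$.

## 2. A Plancherel–Pólya inequality

We use amalgam norms, following Jensen and Nakamura [JN]. For a scale $\rho>0$ and $z\in\mathbb Z^n$, let $Q_z=\rho(z+[0,1)^n)$ and
$$m_rf(z)=\rho^{-n/r}\|f\|_{L^r(Q_z)},\qquad \|f\|_{p,r;\rho}=\rho^{n/p}\|m_rf\|_{\ell^p}\qquad(0<p,r\le\infty).$$
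Then $m_rf$ increases with $r$, and
$$\|f\|_{p,p;\rho}=\|f\|_p,\qquad \|f\|_{r,2;\rho}\le\rho^{n/r-n/p}\|f\|_{p,2;\rho}\quad(p\le r).\tag{2}$$
If $R/\rho$ is a positive integer, comparing $\ell^p$ and $\ell^r$ means over $(R/\rho)^n$ subcubes gives
$$\|f\|_{p,r;\rho}\le(R/\rho)^{n(\frac1r-\frac1p)_+}\|f\|_{p,r;R},\qquad \|f\|_{p,r;R}\le(R/\rho)^{n(\frac1p-\frac1r)_+}\|f\|_{p,r;\rho}.\tag{3}$$

Let $\mathcal Y=\{f:\|f\|_{1,2;1}<\infty\}\subset L^1\cap L^2$. Its antidual is $\mathcal U=\{f:\|f\|_{\infty,2;1}<\infty\}$. Write $K_N(z)=(1+|z|)^{-N}$, and recall that $\|K*c\|_{\ell^p}\le\|K\|_{\ell^{\min(1,p)}}\|c\|_{\ell^p}$.

For $2\le r\le\infty$, put $\gamma_r=\frac n2(\frac12-\frac1r)$ and consider the estimate
$$\|e^{-tA}\|_{2\to r}\le Ct^{-\gamma_r}\qquad(0<t\le\tau).\tag{$S_r$}$$
It always holds for $r=2$.

**Lemma 5.** *Assume $(S_r)$ and let $F\in\mathcal S(\mathbb R)$. For all $N$, all $0<\rho\le\tau$ and all $f\in\mathcal U$,*
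$$m_r\big(F(\rho^2A)f\big)\le C_N\,K_N*m_2f.\tag{4}$$

*Proof.* For real bounded Lipschitz $\xi$ and $u\in D(L)$,
$$\operatorname{Re}\langle Lu,e^{2\xi}u\rangle=\|L^{1/2}(e^\xi u)\|_2^2-\big\||\nabla\xi|e^\xi u\big\|_2^2.$$
Hence $\|e^\xi e^{-tL}e^{-\xi}\|_{2\to2}\le e^{t\|\nabla\xi\|_\infty^2}$. Optimizing in $\xi$ gives the Davies–Gaffney bound $\|1_Ee^{-tL}1_{E'}\|_{2\to2}\le e^{-\operatorname{dist}(E,E')^2/4t}$. By [CS, Theorem 3.4], this implies finite propagation speed: $1_E\cos(t\sqrt L)1_{E'}=0$ for $|t|<\operatorname{dist}(E,E')$.

Write $F(\rho^2A)=G(\rho\sqrt L)$. The even functions $G(x)=F(x^2-\rho^2b)$ form a bounded subset of $\mathcal S(\mathbb R)$. Let $d=\operatorname{dist}(Q_z,Q_{z'})/\rho$, and fix an even $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Define $\widehat{G_d}=(1-\chi(\cdot/d))\widehat G$ if $d\ge1$, and $G_d=G$ otherwise. Then
$$1_{Q_z}G(\rho\sqrt L)1_{Q_{z'}}=1_{Q_z}G_d(\rho\sqrt L)1_{Q_{z'}},\qquad \sup_x(1+x^2)^n|G_d(x)|\le C_N(1+d)^{-N}.$$
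Also, by $(S_r)$,
$$\|(1+\rho^2L)^{-n}\|_{2\to r}\lesssim\int_0^\infty t^{n-1}e^{-t}\big(\rho^2\min(t,1)\big)^{-\gamma_r}dt\lesssim\rho^{-2\gamma_r}.$$
So $\|1_{Q_z}F(\rho^2A)1_{Q_{z'}}\|_{2\to r}\lesssim\rho^{-2\gamma_r}K_N(z-z')$, which gives (4) on $L^2$.

The case $r=2$ shows that $F(\rho^2A)$ is bounded on $\mathcal Y$. We extend it to $\mathcal U$ by duality. This extension is multiplicative in $F$, and equals $\sum_{z'}F(\rho^2A)(1_{Q_{z'}}f)$ with convergence in $L^2_{\rm loc}$. Thus (4) holds on $\mathcal U$. ∎

**Lemma 6.** *For $2\le r\le\infty$, $r\in I$ if and only if $(S_r)$ holds. The set $I$ is an interval. It contains $\infty$ if $n=1$, every finite $r$ if $n=2$, and $2n/(n-2)$ if $n\ge3$.*

*Proof.* Assume $(S_r)$. Apply (4) with $\rho=\sqrt t$ and $F(\lambda)=e^{-\lambda}$ on $[-b,\infty)$. This gives $\|e^{-tA}f\|_r\lesssim\|f\|_{r,2;\rho}\le\|f\|_r$.

For the converse we use Nash's argument. Let $2<r\in I$ and $f\in L^2$ with $\|f\|_{r'}=1$. By duality, $u=e^{-tL}f$ satisfies $\|u\|_{r'}\le C$ for $t\le\tau$. By (1) and the Gagliardo–Nirenberg inequality
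$$\|u\|_2^{2+1/\gamma_r}\le C\|\nabla u\|_2^2\|u\|_{r'}^{1/\gamma_r},$$
the function $y(t)=\|u\|_2^2$ satisfies $y'\le-cy^{1+1/(2\gamma_r)}$. Hence $y\le Ct^{-2\gamma_r}$, which is the dual of $(S_r)$.

By Hölder's inequality, the exponents satisfying $(S_r)$ form an interval. Finally, (1) gives $\|\nabla e^{-tL}\|_{2\to2}\lesssim t^{-1/2}$. Combine this with $\|u\|_r\lesssim\|\nabla u\|_2^{2\gamma_r}\|u\|_2^{1-2\gamma_r}$, which is valid for the listed $r$. ∎

If $1\le r\le\infty$ and $r,r'\in I$, the two lemmas and duality give
$$\|1_{Q_z}F(\rho^2A)1_{Q_{z'}}\|_{r\to r}\lesssim K_N(z-z'),\qquad\|F(\rho^2A)\|_{r\to r}\lesssim1.\tag{5}$$

Fix $\Theta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-b,16]$. For $j\in\mathbb J$, call $g\in\mathcal U$ *$j$-limited* if $g=\Theta(4^{-j}A)g$. For example, $P_kf$ is $j$-limited when $k\le j+1$.

**Proposition 7.** *Let $r\in I$ and $0<p\le\infty$. Uniformly for $j\in\mathbb J$, $\rho=2^{-j}$ and $j$-limited $g$,*
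$$\|g\|_{p,r;\rho}\approx\|g\|_{p,2;\rho}.$$
*In particular, $\|g\|_p\approx\|g\|_{p,r;\rho}$ whenever $p,r\in I$.*

*Proof.* For $r\ge2$, (4) gives $m_2g\le m_rg\le C K_N*m_2g$, and we take $N$ large.

Let $r<2$. Then $m_rg\le m_2g$. For the reverse bound, use Lemma 6 to choose $r_1\in I$ with $r_1>2$. The inequalities of Hölder and Young on each cube, followed by (4), give
$$m_2g\le\varepsilon\, m_{r_1}g+C_\varepsilon m_rg\le K*m_2g+C_\varepsilon m_rg,\qquad K=\varepsilon C_NK_N.$$
Put $\bar p=\min(1,p)$. Choose $N>n/\bar p$, and then $\varepsilon$ so that $\|K\|_{\ell^{\bar p}}\le1/2$. Now iterate the inequality. Since $g\in\mathcal U$, the sequence $m_2g$ is bounded, so $K^{*k}*m_2g\to0$. Therefore
$$m_2g\le C_\varepsilon\Big(\sum_{k\ge0}K^{*k}\Big)*m_rg.$$
The kernel in parentheses belongs to $\ell^{\bar p}$. Taking $\ell^p$ quasi-norms finishes the proof. ∎

If $g$ is $j$-limited, so is $F(4^{-j}A)g$. Proposition 7, (4) and (2) therefore give
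$$\|F(4^{-j}A)g\|_r\lesssim\|g\|_{r,2;2^{-j}}\lesssim2^{jn(1/p-1/r)}\|g\|_p\qquad(0<p\le r,\ r\in I).\tag{6}$$
So multipliers are bounded on $j$-limited functions even when they are unbounded on $L^p$.

## 3. Proof of Theorem 1

**Test functions.** Let $\widetilde P_j$ come from a second partition. For $f\in L^2$ we have $\widetilde P_jf=\sum_{|k-j|\le1}\widetilde P_jP_kf$. By (6),
$$\|\widetilde P_jf\|_p\lesssim\sum_{|k-j|\le1}\|P_kf\|_p\qquad(p\in I).\tag{7}$$
Taking $p=1$ shows that $\mathcal D$ and its topology do not depend on $\phi$.

By Proposition 7 and (3), $\|P_jf\|_{\mathcal Y}\lesssim2^{n|j|/2}\|P_jf\|_1$. Hence $\mathcal D\hookrightarrow\mathcal Y\hookrightarrow L^2$. A Cauchy sequence in $\mathcal D$ thus converges in $L^2$, and then in $\mathcal D$ by Fatou's lemma. Also, (6) gives $N_M(P_jf)\lesssim2^{M|j|}\|P_jf\|_1$. So $f=\sum_jP_jf$ in $\mathcal D$ for every $f\in\mathcal D$.

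**Distributions.** Let $F\in C_c^\infty(\mathbb R)$, supported in $(0,\infty)$ in the homogeneous case. Only finitely many $P_jF(A)$ are nonzero, so $F(A):\mathcal Y\to\mathcal D$ is continuous. For $f\in\mathcal D'$, define $F(A)f\in\mathcal U$ by
$$\langle F(A)f,g\rangle=\langle f,\overline F(A)g\rangle\qquad(g\in\mathcal Y).$$
This agrees with the earlier definition on $\mathcal U$ and respects products. Thus $P_kf$ is a $j$-limited function for $k\le j+1$, and (7) holds for all $f\in\mathcal D'$. This proves that $B^s_{p,q}$ is independent of $\phi$.

**Embeddings.** Part (b) follows from (6) with $F=\Theta$. So does $\mathcal D\hookrightarrow B^s_{p,q}$ for $p\ge1$, because $\|P_jf\|_p\lesssim2^{jn(1-1/p)}\|P_jf\|_1$.

By (2) and Proposition 7,
$$\|P_jf\|_{\infty,2;2^{-j}}\lesssim2^{jn/p}\|P_jf\|_p.\tag{8}$$
Put $\Phi_j=\sum_{|k-j|\le1}P_k$, so that $P_j\Phi_j=P_j$. For $g\in\mathcal D$ and $M>|s-n/p|$,
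$$|\langle f,g\rangle|\le\sum_j\|P_jf\|_{\infty,2;2^{-j}}\|\Phi_jg\|_{1,2;2^{-j}}\lesssim\|f\|_{B^s_{p,q}}N_M(g).\tag{9}$$
Hence $B^s_{p,q}\hookrightarrow\mathcal D'$, and the quasi-norm vanishes only at $0$.

**Completeness.** Let $(f_k)$ be Cauchy in $B^s_{p,q}$. By (9), it converges in $\mathcal D'$ to some $f$. For each $j$, the sequence $P_jf_k$ converges weak-$*$ in $\mathcal U$ to $P_jf$, and it is Cauchy in $\mathcal U$ by (8). It therefore converges in $L^2_{\rm loc}$. Fatou's lemma gives
$$\|f-f_k\|_{B^s_{p,q}}\le\liminf_{l\to\infty}\|f_l-f_k\|_{B^s_{p,q}},$$
and the right side tends to $0$. This proves (a).

**Part (c).** Apply the assumed embedding to $P_jf$, with $f\in L^2$:
$$\|P_jf\|_r\le\sum_{|k-j|\le1}\|P_kP_jf\|_r\lesssim4^{j\gamma_r}\|P_jf\|_2.$$
For $0<t\le\tau$ it follows that
$$\|e^{-tA}\|_{2\to r}\lesssim\sum_{j\in\mathbb J}4^{j\gamma_r}e^{-t4^{j-1}}\lesssim t^{-\gamma_r}.$$
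Lemma 6 gives $r\in I$. ∎

**Agreement with [IMT].** Their test functions satisfy $A^Mf\in L^1\cap L^2$ for all $M\geq0$. In the homogeneous case they also satisfy our decay condition for $j\le0$. Under their hypotheses $\infty\in I$, so (5) gives $\|P_jf\|_1\lesssim4^{-Mj}\|A^Mf\|_1$ for $j\ge1$, and $\|P_0f\|_1\lesssim\|f\|_1$. Conversely, for $f\in\mathcal D$, the series $\sum_jA^MP_jf$ converges in $L^1\cap L^2$ by (6). So the test spaces are equal. Their seminorms differ from $N_M$ only in the terms $\|f\|_1\lesssim N_1(f)$ and $\|P_0f\|_1$, so the topologies also agree.

## 4. Proof of Theorem 2

### Part (a)

Lemma 6 covers $n\le2$. For $n\ge3$ we use the classical $L^p$ energy estimate.

**Lemma 8.** *Let $\theta<1/p<1-\theta$ and $\lambda>0$. Let $f\in L^2\cap L^p$ be real, and put $u=(\lambda+L)^{-1}f$ and $v=u|u|^{p/2-1}$. Then $v\in\mathcal Q$ and*
$$\lambda\|u\|_p\le\|f\|_p,\qquad\mathfrak q_+(v)\le C\lambda^{1-p}\|f\|_p^p.$$

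*Proof.* The condition on $p$ says that $\delta=4/(pp')-a>0$. Put $u_k=\min(|u|,k)$ if $p\ge2$, and $u_k=\max(|u|,1/k)$ if $p<2$. Then $v_k=uu_k^{p/2-1}$ and $uu_k^{p-2}$ belong to $\mathcal Q$, and
$$\nabla u\cdot\nabla(uu_k^{p-2})\ge\tfrac4{pp'}|\nabla v_k|^2,\qquad|uu_k^{p-2}|^{p'}\le v_k^2.$$
Testing the equation with $uu_k^{p-2}$ and using (F) gives
$$\lambda\|v_k\|_2^2+\delta\,\mathfrak q_+(v_k)\le\|f\|_p\|v_k\|_2^{2/p'}.$$
Thus $\|v_k\|_2^{2/p}\le\|f\|_p/\lambda$ and $\delta\,\mathfrak q_+(v_k)\le\lambda^{1-p}\|f\|_p^p$. Let $k\to\infty$, using weak compactness in $\mathcal Q$. ∎

Let $2\le p<1/\theta$. The first estimate and $e^{-tL}=\lim_m(1+tL/m)^{-m}$ give $p\in I$, and hence $(S_p)$. For $r=pn/(n-2)$, the second estimate and Sobolev's inequality give $\|(1+tL)^{-1}\|_{p\to r}\lesssim t^{-1/p}$. Since $\gamma_r=\gamma_p+1/p$, the factorization
$$e^{-tL}=(1+tL)^{-1}\cdot e^{-tL/2}\cdot(1+tL)e^{-tL/2}$$
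proves $(S_r)$. Letting $p\uparrow1/\theta$ proves (a).

### Part (b)

**Reduction.** Let $A_+$ be the operator of $\mathfrak q_+$. We use the standard domination $0\le e^{-tA_+}\le e^{t\Delta}$ of kernels. Put $W=\min(V_-,m)1_{\{|x|<m\}}$. Take any $\lambda>0$ in the homogeneous case, and $\lambda=1+b/a$ in the inhomogeneous case. Set
$$\mathcal E=\mathfrak q_++\lambda\|\cdot\|_2^2,\qquad G_\lambda=(\lambda+A_+)^{-1}.$$
The kernel of $G_\lambda$ is at most $C|x-y|^{2-n}$. In the inhomogeneous case this bound has an extra factor $e^{-|x-y|/2}$.

Since $\int W|u|^2\le a\,\mathcal E(u)$, the operator $G_\lambda W$ has norm at most $a$ on $(\mathcal Q,\mathcal E)$. Hence
$$w=\sum_{k\ge1}(G_\lambda W)^k1$$
is a nonnegative element of $\mathcal Q$, and $w=G_\lambda(Wh)$ with $h=1+w$.

Expand $e^{-t(\lambda+A_+-W)}f$ in its Dyson series. In each term, bound the semigroup factor acting on $f$ by $\|f\|_\infty$, and extend all time integrals to $(0,\infty)$. This gives
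$$|e^{-t(\lambda+A_+-W)}f|\le h\,\|f\|_\infty.$$
As $m\to\infty$, $A_+-W\to A$ in the strong resolvent sense, by monotone convergence of forms. So it suffices to bound $h$ independently of $m$ and, in the homogeneous case, of $\lambda$. All constants below have this independence.

**A local estimate.** Let $l\ge0$ and $v=(w-l)_+$, and let $\eta$ be real, bounded and Lipschitz. Testing the equation for $w$ with $\eta^2v$ gives
$$\mathcal E(\eta v)\le\int|\nabla\eta|^2v^2+\int W\eta^2v^2+(1+l)\int W\eta^2v.$$
By Cauchy–Schwarz and $a<1$,
$$\mathcal E(\eta v)\le C\int|\nabla\eta|^2v^2+C(1+l)^2\int W\eta^2.\tag{10}$$

Let $B$ be a ball of radius $\rho$. Take $\eta=\zeta^{(n+2)/2}$, where $1_B\le\zeta\le1_{2B}$ and $|\nabla\zeta|\le1/\rho$. By the inequalities of Hölder, Sobolev and Young,
$$\int|\nabla\eta|^2v^2\le C\rho^{-2}\|\eta v\|_{\frac{2n}{n-2}}^{\frac{2n}{n+2}}\|v\|_{L^1(2B)}^{\frac4{n+2}}\le\varepsilon\,\mathcal E(\eta v)+C_\varepsilon\rho^{-n-2}\|v\|_{L^1(2B)}^2.$$
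Therefore
$$\int_BWv^2\le C\rho^{-n-2}\|v\|_{L^1(2B)}^2+C(1+l)^2\int_{2B}W.\tag{11}$$

In the inhomogeneous case, also apply (10) with $l=0$ and $\eta=e^{-c|\cdot-x|}$, with $c$ small. The gradient term is absorbed because $\lambda\ge1$. Finiteness of $\|V_-\|_K$ bounds the integrals of $W$ over unit balls uniformly, so $\int W\eta^2\le C$. Thus, in that case,
$$\sup_x\int_{B(x,1)}Wh\le C.\tag{12}$$

**Iteration over scales.** We vary the level $l$ with the scale, in the spirit of Kilpeläinen and Malý [KM]. Fix $x\in\Omega$. For $k\in\mathbb J$, put $\rho_k=4^{-k}$, $B_k=B(x,\rho_k)$ and
$$\epsilon_k=\rho_k^{2-n}\int_{2B_k}W,\qquad\delta_k=\rho_k^{2-n}\int_{B_k}Wh,\qquad D_k=1+\sum_{i\in\mathbb J,\ i\le k}\delta_i.$$
Each $D_k$ is finite because $Wh\in L^1$. From now on, $k$ ranges over the indices with $k-1\in\mathbb J$.

Split $G_\lambda(Wh)$ into the contributions of $B_{k-1}$ and of the annuli $B_i\setminus B_{i+1}$, $i\le k-2$. In the inhomogeneous case, use (12) outside $B_0$. For almost every $y\in2B_k$ this gives
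$$w(y)\le C_0D_{k-1}+C\int_{B_{k-1}}|y-z|^{2-n}W(z)h(z)\,dz.$$
Choose $l=C_0D_{k-1}$. Then $\|v\|_{L^1(2B_k)}\le C\rho_k^n\delta_{k-1}$. Since $h\le1+l+v$, Cauchy–Schwarz and (11) yield
$$\delta_k\le C\epsilon_kD_{k-1}+C\epsilon_k^{1/2}\delta_{k-1}\le C'\epsilon_kD_{k-1}+\tfrac12\delta_{k-1}.$$
Sum over $k\le J$, using (12) for $\delta_0$ in the inhomogeneous case. We obtain
$$D_J\le C+C\sum_{k\le J}\epsilon_kD_{k-1}.$$
Since $\sum_k\epsilon_k\le C\|V_-\|_K$, the discrete Gronwall inequality gives $\sup_JD_J\le Ce^{C\|V_-\|_K}$. Finally, the same splitting into annuli gives $h(x)\le C\sup_JD_J$ for almost every $x$. Hence $\infty\in I$.

**The converse.** Let $\Omega=\mathbb R^n$, $V\le0$ and $\infty\in I$. For $0\le f\in L^2$, the Dyson series gives
$$e^{-tA}f\ge\int_0^te^{t'\Delta}We^{(t-t')\Delta}f\,dt'.$$
Let $f\uparrow1$, $m\to\infty$ and $t\uparrow\tau$. Then $\int_0^\tau e^{t\Delta}V_-\,dt\le C$ almost everywhere, and hence everywhere by lower semicontinuity. The kernel of $\int_0^\tau e^{t\Delta}dt$ is at least $c|x-y|^{2-n}$ for $|x-y|<\tau$. So $\|V_-\|_K<\infty$. ∎

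## 5. Proof of Theorem 3

We combine eigenfunctions so that their peaks at the origin cancel. One partition keeps them together, and another separates them. In this section $r=|x|$. Fix $0\le\sigma<(n-2)/2$, put $\nu=(n-2)/2-\sigma$, and fix an integer $N>\sigma/2$.

**Radial solutions.** Let $h>0$ be a radial solution of $-\Delta h=Wh$ on $0<r\le1$. Suppose that $\omega=r^{n-1}h^2$ satisfies $\omega(t)\le C\omega(y)$ for $t\le y$. Define
$$Tg(r)=\int_0^r\!\!\int_0^y\frac{\omega(t)}{\omega(y)}g(t)\,dt\,dy,\qquad w(E,r)=\sum_{l\ge0}(-E)^l\,T^l1(r).$$
We have $0\le T^l1(r)\le C^lr^{2l}/(2l)!$. Hence $w$ is entire in $E$, $w(E,0)=1$, and $|\partial_E^Nw|\lesssim r^{2N}$ for bounded $E$. Also $(\omega w')'=-E\omega w$, so $e=hw(E,\cdot)$ solves $(-\Delta-W)e=Ee$.

For distinct $E_0,\dots,E_N$ in a bounded real interval, put $e_i=hw(E_i,\cdot)$ and form the divided difference
$$f=\sum_{i=0}^Nc_ie_i,\qquad c_i=\prod_{l\ne i}(E_i-E_l)^{-1}.$$
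The mean value theorem for divided differences gives
$$|f|\lesssim h\,r^{2N}.\tag{13}$$

**The model $h=r^{-\sigma}$.** Here $W=\sigma(n-2-\sigma)r^{-2}$, and $w(\mu^2,r)$ is a constant multiple of $(\mu r)^{-\nu}J_\nu(\mu r)$. The positive zeros of $J_\nu$ are simple, and their gaps tend to $\pi$. So we can choose $j\ge1$ and zeros
$$2^j<\mu_0<\dots<\mu_N<\tfrac32\,2^j.$$
Put $E_i=\mu_i^2$. Each $e_i$ lies in $H^1_0$ of the unit ball, because $\sigma<(n-2)/2$. It is an eigenfunction, because test functions vanishing near $0$ are dense in $H_0^1$.

Take partitions of the form $\phi(\lambda)=\chi(\lambda)-\chi(2\lambda)$, where $\chi$ is smooth and nonincreasing, equals $1$ on $(-\infty,1]$, and vanishes on $[2,\infty)$. For the first, let $\chi=1$ up to $3/2$. For the second, let $\widetilde\chi=1$ near $2^{-j}\mu_0$ and $\widetilde\chi=0$ near $2^{-j}\mu_1$. Then
$$P_jf=f,\qquad P_kf=0\ \ (k\ne j),\qquad\widetilde P_jf=c_0e_0.\tag{14}$$

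**Part (a).** Take $\sigma=(n-2)\theta$. Then $\sigma(n-2-\sigma)=a(n-2)^2/4$ and $p_*=n/\sigma$. By (13), $f$ is bounded. But $e_0\sim r^{-\sigma}$ at the origin, so $e_0\notin L^p$ for $p\ge p_*$. By (14), $f$ belongs to $B^s_{p,q}$ for the first partition and not for the second. Also $\widetilde P_j$ is unbounded on $L^p$, and by duality on $L^{p'}$.

**Approximation by bounded potentials.** Suppose that $W\ge0$ is bounded and radial on $\mathbb R^n$. Suppose also that $-\Delta H=WH$ has a positive radial $C^1$ solution with $r^\sigma H(r)\to1$ as $r\to\infty$. Consider $-\Delta-W$ on $B(0,R)$ with $R=2^m$, and rescale to the unit ball. This does not change the ratio of the two homogeneous quasi-norms.

Apply the radial construction to $h_R(r)=R^\sigma H(Rr)$. Since $H\approx(1+r)^{-\sigma}$, the constants are uniform in $R$, and $h_R\lesssim r^{-\sigma}$. By dominated convergence, $T_R$ converges in operator norm on $C[0,1]$ to the model operator $T$. Hence $w_R\to w$ uniformly for $0\le r\le1$ and bounded $E$.

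The zeros $E_i$ are simple, so $w_R(\cdot,1)$ has real zeros $E_{i,R}\to E_i$. These are Dirichlet eigenvalues. The corresponding functions $f_R$ converge to the model $f$ uniformly away from $0$, and then uniformly on the ball by (13). For large $R$ they satisfy (14). Thus
$$\liminf_{R\to\infty}\frac{\|f_R\|_{B^s_{p,q},\widetilde\phi}}{\|f_R\|_{B^s_{p,q},\phi}}\ge\frac{|c_0|}{\|f\|_p}\liminf_{R\to\infty}\|e_{0,R}\|_p.\tag{15}$$
The factor $|c_0|/\|f\|_p$ does not depend on $H$.

**Part (b).** Let $\sigma=(n-2)\theta$, $c=a(n-2)^2/4$ and $W=c\min(1,r^{-2})$. Let $H$ be the regular radial solution with $H(0)>0$, and let $g=r^{-\sigma}$. The function $r^{n-1}g^2(H/g)'$ vanishes at $0$ and has derivative $r^{n-1}gH(cr^{-2}-W)$. It follows that $H/g$ is positive and increasing, with $(H/g)'=Cr^{-1-2\nu}$ for $r\ge1$. So we can normalize $H$ to have $H/g\to1$.

For $p\ge p_*$, the right side of (15) is infinite by Fatou's lemma. Let $\Omega$ be a disjoint union of balls of radii $2^m$, each carrying a centred copy of $-W$. Hardy's inequality on each ball gives (F), and (b) follows.

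**Part (c).** Take $\sigma=0$ and $G=(-\Delta)^{-1}$, whose kernel is $\kappa_n^{-1}|x-y|^{2-n}$. For $0<\delta<1$, let $W$ be the multiple of $1_{\{1\le r\le1+\delta\}}$ with $GW(0)=1-\delta$. By Newton's theorem, $GW\le1-\delta$ everywhere, and $GW\ge(1-\delta)(1+\delta)^{2-n}$ for $r\le1+\delta$.

So $H=\sum_{k\ge0}(GW)^k1$ solves $-\Delta H=WH$, tends to $1$ at infinity, and satisfies
$$H(0)\ge\sum_{k\ge0}\big((1-\delta)(1+\delta)^{2-n}\big)^k\longrightarrow\infty\qquad(\delta\to0).$$
Replacing $W$ by $t^{-2}W(\cdot/t)$ with $t$ large, we may assume $W\le1$. Note that $\|e_{0,R}\|_\infty\ge H(0)$.

Take $\delta_i\to0$. By (15), we can choose balls containing the supports of the corresponding $W_i$ on which the ratio of quasi-norms at $p=\infty$ tends to infinity. Place these balls so far apart that, on the $i$th ball, the other potentials contribute at most $\delta_i$ to $GV_-$. Then $\sup_\Omega GV_-=1$, that is, $\|V_-\|_K=\kappa_n$. On the $i$th ball the form bound is at most $1-\delta_i$, so $A\ge0$ and $\ker A=0$. ∎

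## 6. Proof of Theorem 4

Let $(A_1,A_2)$ be $(A,A_0)$ in either order, with blocks $P^1_j$ and $P^2_k$. Both operators have form domain $H^1_0$. All the results above apply to $A_0$, for which $I=(0,\infty]$. For $j\ge k$ put $T=P_j^1P_k^2$.

**Step 1.** We claim that
$$\|T\|_{r\to r}\lesssim2^{-\alpha(j-k)}\tag{16}$$
in each of two cases:

1. $\theta<1/r<1-\theta$ and $\alpha=2/r$;
2. $V\in L^{n/2,\infty}$, $2/n+1/p_+<1/r<1-1/p_+$ and $\alpha=2$.

In both cases $r,r'\in I$. The second range is nonempty because $p_+\ge p_*>2n/(n-2)$.

For $j=k$, (16) follows from (5). Let $j>k$, and let $f,g\in L^2$ be real with $\|f\|_r=\|g\|_{r'}=1$. Put $u=P_k^2f$ and $v=4^jA_1^{-1}P_j^1g$. Then
$$\langle Tf,g\rangle=4^{-j}\Big(\langle A_2u,v\rangle\pm\int Vuv\Big),$$
and (5) gives $\|A_2u\|_r\lesssim4^k$ and $\|v\|_{r'}\lesssim1$.

In case 1, apply Lemma 8 with $\lambda=4^k$ to $(4^k+b+A_2)u$. With the form bound on $|V|$, it gives $\int|V||u|^r\lesssim4^k$. Likewise $\int|V||v|^{r'}\lesssim4^j$. Hölder's inequality gives (16).

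In case 2, split $V=V_1+V_2$ with $V_1=V1_{\{|V|>4^k\}}$. Choose $t_1<n/2<t_2$ so close to $n/2$ that $1/r_i:=1/r-1/t_i>1/p_+$. Then $\|V_i\|_{t_i}\lesssim2^{2k-kn/t_i}$. By (5) and (6), $\|u\|_{r_i}\lesssim2^{kn/t_i}$. So $\|Vu\|_r\lesssim4^k$, which gives (16).

**Step 2.** Use cubes of side $R=2^{-k}$. By (5), both factors of $T$, and hence $T$, satisfy $\|1_{Q_z}T1_{Q_{z'}}\|_{r\to r}\lesssim K_N(z-z')$ for every $N$. Taking a geometric mean with (16) gives, for each $\varepsilon>0$,
$$\|Tg\|_{p,r;R}\lesssim2^{-(\alpha-\varepsilon)(j-k)}\|g\|_{p,r;R}\qquad(g\in L^2).$$
The same holds for $T^*$ with $r'$ in place of $r$. By (3) and Proposition 7,
$$\|Tg\|_p\lesssim2^{-(\alpha-\varepsilon-n(1/r-1/p)_+)(j-k)}\|g\|_p$$
if $g$ is $k$-limited for $A_2$, and
$$\|T^*g\|_p\lesssim2^{-(\alpha-\varepsilon-n(1/p-1/r')_+)(j-k)}\|g\|_p$$
if $g$ is $j$-limited for $A_1$.

In each case of Step 1, the supremum of $\alpha-n(1/r-x)_+$ over the allowed $r$ is the corresponding $\beta(x)$. Also $1/p-1/r'=1/r-(1-1/p)$. So for $s$ in the stated range there is $\delta>0$ such that, for all $j,k\in\mathbb J$ and $f\in L^2$,
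$$2^{js}\|P_j^1P_k^2f\|_p\lesssim2^{-\delta|j-k|}\,2^{ks}\|\Phi_k^2f\|_p,\qquad \Phi^2_k=\sum_{|l-k|\le1}P^2_l.$$
Here we took $g=\Phi_k^2f$, and for $j<k$ we used the estimate for $T^*$ with the two operators exchanged.

Finally, $P_j^1f=\sum_kP_j^1P_k^2f$ in $L^2$. The $\min(1,p)$-triangle inequality and the discrete Young inequality give $\|f\|_{B^s_{p,q}(A_1)}\lesssim\|f\|_{B^s_{p,q}(A_2)}$. ∎
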